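\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Ric}{{\rm Ric}}
\begin{document}

\title{\sl Which Multi-Periodic Coherent States\\ Are WKB-Exact?\\
{\large\sl ``Non-compact Deformations and the Converse Problem''}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the WKB-exactness of the trace formula of $CQ^N$ to a continuous
family of non-compact phase spaces, and then treat the converse. If the action
variables are algebraic, the exactness forces the symplectic potential to be a
finite sum $\sum\ell\log\ell$ with affine functions $\ell$. For compact phase
spaces of any dimension we deduce a complete answer: the WKB-exact
multi-periodic coherent states are those of products of projective spaces. This
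proves the conjecture of Arezzo, Loi and Zuddas on balanced metrics for all
toric manifolds, with any polarization.
\end{abstract}

\section{Introduction}

Several path integrals are known whose WKB approximation has no correction, in
analogy with the Duistermaat-Heckman theorem~\cite{DH}. With generalized coherent
states this ``WKB-exactness'' was found for $CP^N$, for its non-compact
counterpart $CQ^N$ and for the Grassmann manifold~\cite{FKSF}. Fujii and Funahashi
established it with multi-periodic coherent states for $CP^N$~\cite{FF1} and
$CQ^N$~\cite{FF2}. Both papers end by asking which coherent states have the
property.

We study this question for holomorphic coherent states with $N$ periodic angles,
whose action is proportional to a large parameter $K$ and whose paths are weighted
by the Liouville measure. The precise class is given in section~\ref{s:constr}.
Our results are the following.
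\begin{itemize}
\item[(I)] The trace formula is WKB-exact, for any finite number of time slices,
if and only if the Liouville measure resolves the unity.
\item[(II)] $CQ^N$ lies in an $(N-1)$-parameter family of WKB-exact systems, and
there are further families. The formula of \cite{FF2} is a limiting case.
\item[(III)] In any dimension, a WKB-exact system with algebraic action variables
has the potential (\ref{horn}). On the representation space of \cite{FF2} with
$N\le2$ and rational action variables, (II) lists all WKB-exact systems.
\item[(IV)] In any dimension, a compact system is WKB-exact if and only if it is
a product of projective spaces with Fubini-Study metrics.
\end{itemize}

The main results are (III) and (IV). Statement (I) is elementary, and it identifies
the WKB-exactness with the regular quantization of Cahen, Gutt and
Rawnsley~\cite{CGR}. Arezzo, Loi and Zuddas~\cite{ALZ} conjectured that a compact
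K\"ahler manifold with infinitely many balanced multiples of its metric is
homogeneous. They proved this for toric K\"ahler-Einstein manifolds with $N\le4$.
Feng~\cite{Feng} treated certain projective bundles. The closest result is that of
Huang~\cite{Huang}, building on Di Scala and Sombra~\cite{DS}: it covers toric
manifolds of any dimension, when the K\"ahler class is a positive multiple of the
first Chern class. That proof rests on the Einstein equation, which is not
available in other classes. Our (IV) removes the restriction. Non-homogeneous
non-compact examples are known~\cite{Hartogs,Feng}, and the members of (II) with
one block and equal weights are among them. What (II) adds is several blocks and
unequal weights.

The first half of the paper, sections~\ref{s:trace} and \ref{s:def}, gives (I) and
(II). The second half, sections~\ref{s:class} and \ref{s:cpt}, gives (III) and (IV).

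\section{Trace Formula and a Criterion of the WKB-Exactness}\label{s:trace}

In subsection~\ref{s:constr} we define the states and the trace formula. We
evaluate it in subsection~\ref{s:exact}, and compare with the WKB approximation in
subsection~\ref{s:wkb}.

\subsection{Construction of the States and the Trace Formula}\label{s:constr}

Let $P\subset\R^N$ be an $N$-dimensional convex polyhedron with at least one
vertex. We assume that exactly $N$ edges leave each vertex $v$, and that their
primitive directions $e_{v,1},\dots,e_{v,N}$ form a basis of $\Z^N$. The
representation space has an orthonormal basis $\ket m$ with
$m\in\Lambda_K\equiv KP\cap\Z^N$. The positive orthant gives the representation
space of $U(N,1)$ used in \cite{FF2}.

A {\em system} consists of $P$, a function $\phi(t)$ on an open convex set
$U\subset\R^N$, and an unbounded set $\cal K$ of positive numbers. We put
$x_\alpha=e^{t_\alpha}$ and require the following for each $K\in\cal K$.
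\begin{itemize}
\item[(a)] The vertices of $KP$ are lattice points, and on $U$
\begin{equation}\label{series}
e^{K\phi}=\sum_{m\in\Lambda_K}c_m(K)x^m ,\qquad c_m(K)>0 .
\end{equation}
\item[(b)] The action variables $p_\alpha=\partial\phi/\partial t_\alpha$ map $U$
onto the interior of $P$.
\item[(c)] The following integrals are finite:
\begin{equation}
g_m(K)\equiv\int_Pw_m\,d^Np ,\qquad w_m\equiv c_m(K)x^me^{-K\phi}.
\end{equation}
\end{itemize}
The Hessian $K\phi''$ is the covariance of the probabilities $w_m$. Hence $\phi$ is
strictly convex and $t\mapsto p$ is a diffeomorphism. The symplectic potential is
$u(p)=p\cdot t-\phi$, and $t=\nabla u$. We call the system compact if $P$ is
bounded. Rescaling the $x_\alpha$ or adding a constant to $\phi$ changes $u$ by an
affine function and changes nothing below, so we ignore it.

A unimodular affine change of $p$ brings any vertex to the origin and its edges to
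the positive axes. We call this a {\em vertex chart}. In it (\ref{series}) is a
power series with positive constant and linear terms. Thus $x\mapsto p$ is
invertible at $x=0$, and
\begin{equation}\label{bdry}
u-\sum_\alpha p_\alpha\log p_\alpha\quad\hbox{is analytic}
\end{equation}
near the origin. For bounded $P$, (\ref{bdry}) holds at every point of $P$ lying on
no facet other than the $p_\alpha=0$; see \cite{Abreu}.

The multi-periodic coherent state and the Liouville measure are
\begin{equation}
\ket z\equiv\sum_{m\in\Lambda_K}\sqrt{w_m}\,e^{-im\cdot\varphi}\ket m ,\qquad
d\Omega\equiv\frac{d^Np\,d^N\varphi}{(2\pi)^N},
\end{equation}
where $z_\alpha=\sqrt{x_\alpha}e^{-i\varphi_\alpha}$. The phase space has the
K\"ahler potential $\phi$. Up to a constant, the Hamiltonian of \cite{FF2} is
$\hat H\ket m=\mu\cdot m\ket m$. With $\Delta t=T/M$ and a constant
$\rho=\rho(K)>0$, the trace formula is
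\begin{equation}\label{trace}
Z_M\equiv\rho^M\int\prod_{j=1}^Md\Omega(j)\,
\prod_{j=1}^M\bra{z(j)}e^{-i\Delta t\hat H}\ket{z(j-1)}\Big|_{z(0)=z(M)} ,
\end{equation}
where the angles are integrated first. We write $q^m\equiv e^{-iT\mu\cdot m}$. For
unbounded $P$ we give $\mu$ an imaginary part such that $q^m$ decays exponentially
along $P$.

\subsection{The Exact Calculation}\label{s:exact}

The angular integrals force the same $m$ in all $M$ factors. The remaining
integrals factorize, and
\begin{equation}\label{exact}
Z_M=\sum_{m\in\Lambda_K}\bigl(\rho\,g_m(K)\bigr)^Mq^m .
\end{equation}

\subsection{The WKB Approximation}\label{s:wkb}

The integrand of (\ref{trace}) is the exponential of $K$ times a $K$-independent
action. For real $\mu T$ its modulus is at most $1$, with equality only on closed
orbits of the flow. For generic $\mu T$ these are the constant paths at the
vertices. In the chart of $v$ we normalize $\phi=\sum x_\alpha+\cdots$. We replace
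$\rho$ by $K^N$, which is its leading term whenever the formula is exact (see
(\ref{gexp})). The quadratic part of the action gives
\begin{equation}
q^{Kv}\prod_\alpha\int\prod_j\frac{K\,d^2z(j)}\pi
\exp\Bigl[-K\sum_jz^*(j)\bigl(z(j)-e^{-i\Delta t\,\mu\cdot e_{v,\alpha}}z(j-1)
\bigr)\Bigr].
\end{equation}
The cyclic determinant is $1-q^{e_{v,\alpha}}$, so the WKB approximation is
\begin{equation}\label{wkb}
Z_0=\sum_v\frac{q^{Kv}}{\prod_\alpha(1-q^{e_{v,\alpha}})}
=\sum_{m\in\Lambda_K}q^m .
\end{equation}
The second equality is Brion's formula, which holds for unbounded polyhedra with a
vertex as well~\cite{Brion}.

We call the system WKB-exact if for each $K\in\cal K$ there is a $\rho$ such that
$Z_M=Z_0$ identically in $\mu$. For imaginary $\mu T$, (\ref{exact}) and (\ref{wkb})
are Laplace transforms of positive measures, so their coefficients can be
compared. This proves (I): {\em for any $M\ge1$, the system is WKB-exact if and only
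if $g_m(K)$ is independent of $m$ for each $K\in\cal K$}. Equivalently,
\begin{equation}\label{unity}
\rho\int d\Omega\,\ket z\bra z=1 ,\qquad\rho=1/g_m .
\end{equation}

\section{WKB-Exact Deformations of $CQ^N$}\label{s:def}

Put $\psi_\kappa(x)\equiv-\kappa^{-1}\log(1-\kappa x)$ and $\psi_0(x)\equiv x$.
First take $\phi=\psi_\kappa(|y|)$, where $|y|=y_1+\dots+y_n$. Then
\begin{equation}
p_\alpha=\frac{y_\alpha}{1-\kappa|y|},\quad
d^np=\frac{d^ny}{(1-\kappa|y|)^{n+1}},\quad
c_m=\frac{\prod_{l=0}^{|m|-1}(K+l\kappa)}{m_1!\cdots m_n!},
\end{equation}
and Dirichlet's integral gives
\begin{equation}\label{dir}
g_m=\prod_{l=1}^n\frac1{K-l\kappa},\qquad
\int p_\alpha w_m\,d^np=\frac{m_\alpha+1}{K-(n+1)\kappa}\,g_m ,
\end{equation}
whenever the denominators are positive. This includes $CP^n$, where $\kappa=-1/d$
and $Kd\in\Z$.

Now number the variables $0,1,\dots,N-1$, and divide $\{1,\dots,N-1\}$ into blocks
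$B_a$ of sizes $n_a$. Choose $\kappa,\lambda,\nu_1,\dots,\nu_{N-1}\ge0$, put
$\kappa_a=\lambda/(n_a+1)$, and define
\begin{equation}\label{family}
\phi=\psi_\kappa(x_0)+\sum_a\psi_{\kappa_a}\Bigl(\sum_{\alpha\in B_a}y_\alpha\Bigr),
\qquad y_\alpha\equiv x_\alpha e^{\nu_\alpha\psi_\kappa(x_0)} .
\end{equation}
The $p_\alpha$ with $\alpha\ge1$ are those of the blocks, and
\begin{equation}
p_0=\tau s ,\qquad\tau\equiv1+\sum_{\alpha\ge1}\nu_\alpha p_\alpha ,\qquad
s\equiv\frac{x_0}{1-\kappa x_0}.
\end{equation}
Thus $P$ is the orthant and $d^Np=\tau\,ds\,dp_1\cdots dp_{N-1}$. Expanding
$e^{K\phi}$ first in $y$ and then in $x_0$, we see that $w_m$ is a product. Its
factors are the weights of the blocks at level $K$, and the weight of
$\psi_\kappa(x_0)$ at level $K+\nu\cdot m$, where
$\nu\cdot m=\sum_{\alpha\ge1}\nu_\alpha m_\alpha$. The $s$-integral gives
$1/(K+\nu\cdot m-\kappa)$. The factor $\tau$ is integrated by (\ref{dir}), in which
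$(n_a+1)\kappa_a=\lambda$ for every block. For $K>\max(\kappa,\lambda)$ we obtain
\begin{equation}
g_m=\frac{K-\lambda+\sum_\alpha\nu_\alpha+\nu\cdot m}
{(K-\lambda)(K-\kappa+\nu\cdot m)}\prod_a\prod_{l=1}^{n_a}\frac1{K-l\kappa_a}.
\end{equation}
This proves (II): {\em the system (\ref{family}) is WKB-exact if and only if
$\nu=0$ or}
\begin{equation}\label{cond}
\kappa+\nu_1+\dots+\nu_{N-1}=\lambda ,
\end{equation}
{\em and then $Z_M=\prod_\alpha(1-e^{-i\mu_\alpha T})^{-1}$ for every $M$.}

One block with $\lambda=N$ and $\kappa=\nu_\alpha=1$ gives
$\phi=-\log(1-\sum x_\alpha)$, which is $CQ^N$. Condition (\ref{cond}) leaves an
$(N-1)$-dimensional simplex of deformations around it.

Blocks of size one with $\lambda=2$, $\kappa=1$, $\nu=0$ give
$\phi=-\sum\log(1-x_\alpha)$. By (\ref{dir}), $\rho=(K-1)^N$ for all $K>1$, and
\begin{equation}
\rho\,e^{-K\phi}d^Np=\prod_\alpha(K-1)(1-x_\alpha)^{K-2}dx_\alpha .
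\end{equation}
As $K\downarrow1$ this tends to the unit mass at $x_\alpha=1$, while $c_m\to1$. The
radial variables are frozen, and the state $\sum_me^{-im\cdot\varphi}\ket m$ and the
trace formula of \cite{FF2} remain. The label of the representation in \cite{FF2}
enters only through an overall phase.

\section{The Classical Theory of a WKB-Exact System}\label{s:class}

In this section the system is assumed to be WKB-exact. We derive conditions on its
curvature and on its action variables, and apply them to $N\le2$.

\subsection{The Curvature}

Fix $K_0\in\cal K$. The series (\ref{series}) converge on $U+i\R^N$, and analytic
continuation of their logarithmic derivatives gives
\begin{equation}\label{tail}
|e^{K\phi(t+i\theta)}|=|e^{K_0\phi(t+i\theta)}|^{K/K_0}<e^{K\phi(t)}
\qquad(\theta\notin2\pi\Z^N).
\end{equation}
By (\ref{unity}), $1/\rho=\int|\langle z|z'\rangle|^2d\Omega(z')$. The integrand is
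$e^{-KD}$, where $D$ is Calabi's diastasis. We have
$D\ge\phi(t)+\phi(t')-2\phi(\frac{t+t'}2)$, and the right side increases along rays
from $t$. With (\ref{tail}) and the convergence at $K_0$, this shows that only a
neighborhood of $z'=z$ contributes for large $K$. The expansion of such an integral
is~\cite{Englis}
\begin{equation}
\frac{K^N}\rho\sim1-\frac S{2K}+\frac1{K^2}\Bigl(\frac{S^2}8-\frac{\Delta S}3
-\frac{|R|^2-4|\Ric|^2}{24}\Bigr)+\cdots ,
\end{equation}
where $R$, $\Ric$ and $S$ are the curvature tensor, the Ricci tensor and the scalar
curvature at $z$. Hence {\em $S$ and $|R|^2-4|\Ric|^2$ are constant}.

In action variables $S$ is given by Abreu's formula~\cite{Abreu},
\begin{equation}\label{abreu}
S=-\sum_{\alpha,\beta}\partial_\alpha\partial_\beta\,(u'')^{-1}_{\alpha\beta}.
\end{equation}
In a vertex chart, call one coordinate $s$ and the others $p_i$. Write
$u=\sum_ip_i\log p_i+\tilde u$. On the edge $p_i=0$ put $V(s)=1/\tilde u_{ss}$ and
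$b_i(s)=\tilde u_{si}$. On this edge (see Appendix~\ref{a:edge})
\begin{equation}\label{edge}
S=-V''+2\Bigl(V\sum_ib_i\Bigr)'+\sum_{i,j}(1+\delta_{ij})(\tilde u_{ij}-Vb_ib_j).
\end{equation}

\subsection{The Action Variables}\label{s:horn}

We now assume that the functions $\phi_\alpha\equiv\partial\phi/\partial t_\alpha$
are algebraic in $x$. This is automatic in the compact case, where they are
rational. The idea is that $c_m$ and $g_m/c_m$ are both integrals of Euler type, so
both obey linear recurrences, while the exactness makes them reciprocal.

Let ${\cal R}=\C[x^{\pm1},\phi_1,\dots,\phi_N,1/f(x)]$, where the polynomial
$f\ne0$ is chosen so that $\cal R$ is \'etale over $\C[x^{\pm1}]$. Then $\cal R$ is
stable under $\partial/\partial t_\alpha$ and contains $J\equiv\det\phi''$. Let $p$
be a parameter in a small closed ball inside $P$ on which $f(x(p))\ne0$. Put
$\hbar=1/K$ and $\Phi(t)=p\cdot t-\phi(t)$. For $a\in\cal R$, the saddle point at
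$t(p)$ defines formal power series $L_\pm[a]$ in $\hbar$ by
\begin{align}
\int a(t)\,e^{\Phi(t)/\hbar}d^Nt&\sim(2\pi\hbar)^{N/2}e^{u(p)/\hbar}L_+[a],\\
\int\bigl(a\,e^{-\Phi/\hbar}\bigr)\bigl(t(p)+i\theta\bigr)\,d^N\theta
&\sim(2\pi\hbar)^{N/2}e^{-u(p)/\hbar}L_-[a].
\end{align}
Here the integrals run over small neighborhoods of the saddle. The expansions are
uniform in $p$, their coefficients are analytic in $p$, and
$L_\pm[a]=aJ^{-1/2}+O(\hbar)$. Let $\sigma^n$, $n\in\Z^N$, be the shift
$p\to p+\hbar n$. Partial integration and absorption of $x^n$ into the exponent give
\begin{align}
&L_\pm\bigl[\pm\hbar\,\partial a/\partial t_\alpha+(p_\alpha-\phi_\alpha)a\bigr]=0,
\label{ibp}\\
&L_\pm[x^{\pm n}a]=E_n^{\pm1}\,\sigma^nL_\pm[a],\qquad
E_n\equiv e^{(\sigma^nu-u)/\hbar}=x(p)^n+O(\hbar).\label{shift}
\end{align}

At $p=\hbar m$, the integral $g_m/c_m$ is of the first type with $a=J$. By Cauchy's
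formula, $(2\pi)^Nc_m$ is of the second type with $a=1$. In both, the region away
from the saddle is exponentially small, uniformly in $p$. For $c_m$ this is
(\ref{tail}). For $g_m/c_m$, the concavity of $\Phi$ gives $\Phi\le u(p)-\delta$
there. Moreover $e^{K_0\Phi}J$ is uniformly integrable by (c), because $x^{K_0p}$ is
bounded by a fixed finite sum of monomials $x^m$ with $m\in\Lambda_{K_0}$.
Therefore
\begin{equation}\label{gexp}
g_m(K)\sim\hbar^NL_-[1]\,L_+[J]\Big|_{p=\hbar m}=\hbar^N\bigl(1+O(\hbar)\bigr).
\end{equation}

Every coefficient of $L_-[1]L_+[J]$ is independent of $p$. Indeed, suppose this is
known below some order. Since $g_m=g_{m'}$, the next coefficient differs by
$O(\hbar)$ between $\hbar m$ and $\hbar m'$. These points can be made to converge to
any two points of the ball.

With (\ref{shift}) it follows that
\begin{equation}\label{rn}
r_n\equiv\frac{L_+[x^nJ]}{L_+[J]}\quad\hbox{satisfies}\quad
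\frac1{r_n}=\frac{L_-[x^{-n}]}{L_-[1]},\qquad r_{n+l}=r_n\,\sigma^nr_l ,
\end{equation}
and $r_n=x(p)^n+O(\hbar)$. Extend $L_\pm$ linearly over the field $k=\C(p,\hbar)$.
By (\ref{ibp}), $L_\pm$ factors through the top de Rham cohomology of an integrable
algebraic connection on the smooth affine variety ${\rm Spec}(k\otimes\cal R)$. In
characteristic zero such cohomology is finite-dimensional, by Bernstein's theorem
on direct images of holonomic modules~\cite{HTT}. Hence the $r_n$ span a
finite-dimensional space over $k$, and so do the $1/r_n$. From this we find (see
Appendix~\ref{a:rat})
\begin{equation}\label{rat}
x_\alpha^{\,d}\in\C(p)\qquad\hbox{for some $d\ge1$ and all $\alpha$}.
\end{equation}

The next step is the classical argument behind the Horn
uniformization~\cite{Kapranov}. Factorize
$x_\alpha^d={\rm const}\prod_jf_j^{\,dh_{j\alpha}}$ into distinct irreducible
polynomials $f_j(p)$, with $0\ne h_j\in{\bf Q}^N$. Then
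$u_{\alpha\beta}=\sum_jh_{j\alpha}\partial_\beta f_j/f_j$. This is symmetric, so
$f_j$ divides $h_{j\alpha}\partial_\beta f_j-h_{j\beta}\partial_\alpha f_j$. The
latter has lower degree and must vanish. Thus $f_j$ is a polynomial in $h_j\cdot p$,
and it is linear because it is irreducible. We arrive at the first part of (III):
{\em a WKB-exact system with algebraic action variables has, up to an affine
function,}
\begin{equation}\label{horn}
u=\sum_j\ell_j\log\ell_j ,\qquad\ell_j=h_j\cdot p+\gamma_j ,\quad
h_j\in{\bf Q}^N,\ \gamma_j\in\C ,
\end{equation}
where the finitely many hyperplanes $\ell_j=0$ are distinct.

If $p(x)$ is rational we get more. Then $\C(x^d)\subset\C(p)\subset\C(x)$, so
$\C(p)$ is the fixed field of a group of multiplications of the $x_\alpha$ by roots
of unity. In a vertex chart $p_\alpha={\rm const}\cdot x_\alpha+\cdots$, so the group
is trivial. Thus {\em $x\mapsto p$ is birational}. This map and its inverse are
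regular at the origin and preserve the coordinate subspaces. Hence {\em the
restriction to every face of $P$ is birational}. On an edge it is a M\"obius map,
which gives
\begin{equation}\label{mob}
V(s)=s(1+\kappa s).
\end{equation}
On an edge of finite lattice length $\eta$ we have $\kappa=-1/\eta$.

\subsection{The Non-compact Case with $N\le2$}

Let $P$ be the orthant and $p(x)$ rational. By (\ref{mob}), $\phi$ restricts to
$\psi_{\kappa_\alpha}$ on each axis, and $\kappa_\alpha\ge0$ because all $c_m$ are
positive. This settles $N=1$.

For $N=2$ use the coordinates $p_0,p_1$. On the axis $p_1=0$ the rotation of $z_1$
leaves only three independent curvature components. In a unitary frame they are
\begin{equation}
A=R_{0\bar00\bar0}=-2\kappa_0 ,\qquad B=R_{0\bar01\bar1}=(Vb_1)',\qquad
C=R_{1\bar11\bar1}=S-A-2B .
\end{equation}
We find
\begin{align}
|R|^2-4|\Ric|^2&=A^2+4B^2+C^2-4(A+B)^2-4(B+C)^2\nonumber\\
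&=-3A^2-3(S-A)^2+4B(S-3A).
\end{align}

Suppose $S\ne3A$ on one axis, say this one. Then $B$ is a constant, which we call
$-\nu$, and $b_1=-\nu/(1+\kappa_0s)$. Consider
\begin{equation}
u^*=\tau\,u_0(p_0/\tau)+\theta(p_1),\qquad\tau=1+\nu p_1 ,\qquad u_0''=1/V .
\end{equation}
By (\ref{abreu}) its scalar curvature is $S^*=-\{2\kappa_0+(\tau\Theta)''\}/\tau$,
where $\Theta=1/\theta''$. We can therefore choose $\Theta=p_1+O(p_1^2)$ with
$S^*=S$. The potentials $u$ and $u^*$ have the same $V$ and $b_1$, so
$u-u^*=O(p_1^2)$ up to an affine function. We use
\begin{equation}\label{diff}
(u'')^{-1}-(u^{*\prime\prime})^{-1}
=-(u'')^{-1}(u-u^*)''(u^{*\prime\prime})^{-1}.
\end{equation}
By (\ref{diff}) and (\ref{inv}), a leading term $p_1^lh(p_0)$ of $u-u^*$ would
produce the leading term $l^2(l-1)^2p_1^{l-2}h$ of $S-S^*$. Hence $u=u^*$. On the
other axis (\ref{mob}) gives $\Theta=p_1(1+\kappa_1p_1)$. Then $u^*$ is the Legendre
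transform of (\ref{family}) with $\kappa=\kappa_0$ and $\lambda=2\kappa_1$. Also
$\nu\ge0$, because $c_{(1,m_1)}$ has the sign of $K+\nu m_1$.

Suppose next that $S=3A$ on both axes. Then $\kappa_0=\kappa_1$, and we let $u^*$ be
the potential of $\psi_{\kappa_0}(x_0+x_1)$, which is of the form (\ref{family}). It
has the same $S$, and we may assume that $u-u^*$ vanishes on both axes. Let
\begin{equation}
h=\sum_{l=0}^dh_l\,\frac{p_0^lp_1^{d-l}}{\{l!\,(d-l)!\}^2},\qquad h_0=h_d=0 ,
\end{equation}
be its lowest homogeneous part at the origin. The lowest order of (\ref{diff}) gives
$(\sum_\alpha\partial_\alpha p_\alpha\partial_\alpha)^2h=0$, that is,
$h_l+2h_{l+1}+h_{l+2}=0$. So $(-1)^lh_l$ is affine in $l$, and $h=0$. Again $u=u^*$.

This completes (III): {\em on the orthant with $N\le2$, every WKB-exact system with
rational action variables is one of those of section~\ref{s:def}}.

\section{The Compact Case}\label{s:cpt}

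Let the system be compact and WKB-exact. After rescaling we may assume
$1\in\cal K$, so that $F=e^\phi$ is a Laurent polynomial with Newton polytope $P$. By
subsection~\ref{s:horn}, $x\mapsto p$ is birational on $P$ and on all its faces. From
this fact alone we determine the shape of $P$ and the potential. Then we impose the
constancy of $S$.

\subsection{The Polytope}

We use three known results. The use of the second follows the same route as
\cite{Huang}.
\begin{enumerate}
\item Let $F(x,y,z)$ be a form for which $[xF_x:yF_y:zF_z]$ is birational. Up to
invertible monomial substitutions, monomial factors and scalings, $F$ is
$(x+z)^a(y+z)^b$, or $(x+z)^a((x+z)^d+yz^{d-1})^b$, or a power of
$x^2+y^2+z^2-2(xy+yz+zx)$ \cite[Theorem 1]{BRS}. In particular its Newton polygon has
at most four sides.
\item A simple polytope whose two-dimensional faces are triangles or quadrilaterals
is combinatorially a product of simplices~\cite{YM}.
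\item A smooth complete toric variety whose primitive collections are disjoint is
an iterated projectivization of sums of line
bundles~\cite[Corollary 4.4]{Batyrev}. This applies when the polytope is
combinatorially a product of simplices.
\end{enumerate}
Consequently the variables of a vertex chart fall into blocks $B_1,\dots,B_r$, of
sizes $n_a$, such that
\begin{equation}\label{tower}
P=\{p_\alpha\ge0,\ |p|_a\le\tau_a\},\qquad
|p|_a\equiv\sum_{\alpha\in B_a}p_\alpha .
\end{equation}
Here $\tau_a$ is an affine function, with integer coefficients, of the variables in
$B_1,\dots,B_{a-1}$, and it is positive on $P$. The block $B_a$ has $n_a+1$ facet
functions, whose sum is $\tau_a$. Any $n_a$ of them may serve as its coordinates.

\subsection{The Potential}

Since $x$ is rational in $p$, (\ref{horn}) holds with $h_j\in\Z^N$. The monomial
$x^m$ has order $h_j\cdot m$ along $\ell_j=0$. From
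\begin{equation}
\frac{dF}F=p\cdot dt=\sum_j(\ell_j-\gamma_j)\frac{d\ell_j}{\ell_j}
\end{equation}
the order of $F$ is $-\gamma_j$, which is thus an integer. The order of a sum is at
least the smallest order of its terms. Hence $-\gamma_j\ge\min_{m\in P}h_j\cdot m$,
that is, $\min_P\ell_j\le0$.

The Hessian $u''=\sum_jd\ell_j^2/\ell_j$ has a pole along each hyperplane. By
(\ref{bdry}), the $\ell_j$ which vanish somewhere on $P$ are exactly the facet
functions in (\ref{tower}). Therefore {\em all the other $\ell_j$ are negative on
$P$}.

Take $\alpha$ in the last block $B_r$, and restrict $u_{\alpha\alpha}$ to the
$p_\alpha$-axis. Only two facet functions depend on $p_\alpha$. They contribute
$1/s+1/(\tau_r(0)-s)$, which by (\ref{mob}) is the whole of $u_{\alpha\alpha}$. So the
sum of $h_{j\alpha}^2/\ell_j$ over the other $\ell_j$ vanishes. No term is positive,
and hence these $h_{j\alpha}$ are all zero. Put
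\begin{equation}\label{ua}
u_a\equiv\sum_{\alpha\in B_a}p_\alpha\log p_\alpha
+(\tau_a-|p|_a)\log(\tau_a-|p|_a)-\tau_a\log\tau_a .
\end{equation}
We have shown that, up to an affine function, $u-u_r$ does not depend on the
variables of $B_r$. Since $u_r$ vanishes on the face $|p|_r=0$, the difference is the
potential of that face. The face is again birational and of the form (\ref{tower}).
By induction on $r$,
\begin{equation}\label{usum}
u=u_1+\dots+u_r .
\end{equation}

\subsection{The Residues of the Curvature}

Assume that some $\tau_a$ is not constant. Let $B_*$ be the last block on which any
$\tau_a$ depends. Denote its variables by $s_1,\dots,s_n$, those of the earlier
blocks by $y$, and its own $\tau$ by $\eta(y)$. For the later blocks
\begin{equation}
\tau_a=f_a(y)+\sum_{l=1}^n\nu_{al}s_l ,\qquad\nu_{al}\in\Z ,\qquad
\nu_a\equiv\nu_{a1}.
\end{equation}
We choose the coordinates of $B_*$ so that ${\cal A}\equiv\{a:\nu_a>0\}$ is not
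empty. Put $f=\sum_{a\in\cal A}f_a/\nu_a$. The ratio $f/\eta$ of affine functions
attains its minimum on the polytope of the $y$'s at a vertex. We take this vertex as
$y=0$. With $\partial\equiv\sum_i\partial/\partial y_i$ we then have
\begin{equation}\label{min}
\partial(f/\eta)\ge0\qquad\hbox{at }y=0 .
\end{equation}
If there are no earlier blocks, read $\partial=0$.

We evaluate (\ref{edge}) on the edge along $s=s_1$. Below, all functions of $y$ are
taken at $y=0$. We have $V=s(\eta-s)/\eta$. For $\nu_a\ne0$ let $\xi_a=-f_a/\nu_a$ be
the zero of $\tau_a$ on this line. Since $\tau_a>0$ on $P$, we have $\xi_a<0$ for
$\nu_a>0$ and $\xi_a>\eta$ for $\nu_a<0$. On the edge, the last two terms of
(\ref{ua}) for a later block have the Hessian
$(d|p|_a^2-2\,d\tau_a\,d|p|_a)/\tau_a$. Therefore
\begin{equation}
b_i=\begin{cases}
-(\partial\eta/\partial y_i)/(\eta-s)&\hbox{for the variable }y_i,\\
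1/(\eta-s)&\hbox{for }s_2,\dots,s_n,\\
-\nu_a/\tau_a&\hbox{for a variable of a later block }B_a.
\end{cases}
\end{equation}
Up to terms regular for $s<0$,
\begin{equation}
\sum_{i,j}(1+\delta_{ij})\tilde u_{ij}
=\sum_a\frac{n_a(n_a+1)-2n_a\bigl(\partial f_a+\sum_{l\ge2}\nu_{al}\bigr)}{\tau_a},
\end{equation}
where the sum is over the later blocks.

The right side of (\ref{edge}) is thus a rational function of $s$. It is constant on
the edge, so it has no pole anywhere. At a point $\xi<0$, let $n_\xi$ be the total
size of the blocks with $\xi_a=\xi$. The coefficient of the double pole is
$-n_\xi(n_\xi-1)V(\xi)$, and $V(\xi)<0$. Hence $n_a=1$ for $a\in\cal A$, and these
$\xi_a$ are distinct.

The derivative term of (\ref{edge}) has no residue. Half of the residue at $\xi_a$,
$a\in\cal A$, is
\begin{equation}
\frac{1-\partial f_a-\sum_{l\ge2}\nu_{al}}{\nu_a}-V'(\xi_a)
+V(\xi_a)\Bigl[\frac{n-1-\partial\eta}{\eta-\xi_a}
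-\sum_{a'\ne a}\frac{n_{a'}}{\xi_a-\xi_{a'}}\Bigr],
\end{equation}
where $a'$ runs over the later blocks with $\nu_{a'}\ne0$. Inserting $V$ and $\xi_a$,
we write its vanishing as
\begin{align}
\frac1{\nu_a}-1={}&\frac1{\nu_a\eta}\Bigl[2f_a+\sum_{l=2}^n(f_a+\nu_{al}\eta)\Bigr]
\nonumber\\
&+\frac\eta{\nu_a}\,\partial\Bigl(\frac{f_a}\eta\Bigr)
+\sum_{a'\ne a}\frac{n_{a'}V(\xi_a)}{\xi_a-\xi_{a'}} .\label{res}
\end{align}
We sum (\ref{res}) over $a\in\cal A$ and examine the signs.
\begin{itemize}
\item The left side is $\le0$, because the $\nu_a$ are positive integers.
\item The square bracket is positive, being a sum of values of $\tau_a$ at vertices
of $P$.
\item The second terms add up to $\eta\,\partial(f/\eta)$, which is $\ge0$ by
(\ref{min}).
\item In the last terms, a pair $a,a'\in\cal A$ contributes
\[
\frac{V(\xi_a)-V(\xi_{a'})}{\xi_a-\xi_{a'}}=1-\frac{\xi_a+\xi_{a'}}\eta>0 .
\]
A term with $\nu_{a'}<0$ is positive as well, since $V(\xi_a)<0$ and
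$\xi_a<\xi_{a'}$.
\end{itemize}
This is a contradiction. Hence every $\tau_a$ is a constant $d_a$, and (\ref{usum}) is
the Legendre transform of
\begin{equation}\label{prod}
\phi=\sum_ad_a\log\Bigl(1+\sum_{\alpha\in B_a}x_\alpha\Bigr).
\end{equation}
Conversely (\ref{prod}) is WKB-exact by (\ref{dir}). We have proved (IV): {\em a
compact system is WKB-exact if and only if it is
$CP^{n_1}\times\dots\times CP^{n_r}$ with the potential (\ref{prod})}.

\subsection{Balanced Metrics}

Let $X$ be a compact toric manifold and $L$ an ample line bundle on it, with polytope
$P$. Let $g$ be a K\"ahler metric in $c_1(L)$, not assumed to be torus invariant.
Suppose that $Kg$ is balanced for infinitely many integers $K$. This means that the
sum of the squared pointwise norms of an orthonormal basis of $H^0(X,L^K)$ is
constant.

Then $g$ has constant scalar curvature~\cite[section 2]{ALZ}. By Calabi's
theorem~\cite{Calabi}, the identity component of its isometry group is a maximal
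compact subgroup of ${\rm Aut}_0(X)$. After an automorphism we may thus assume that
$g$ is torus invariant, with potential $\phi$. The monomials $z^m$, $m\in\Lambda_K$,
form an orthogonal basis with squared norms $I_m=\int_Px^me^{-K\phi}d^Np$. The
balanced condition reads $\sum_mx^me^{-K\phi}/I_m=\rho$. This is (\ref{series}) with
$c_m=1/(\rho I_m)$, and so $g_m=1/\rho$. By (IV), {\em $(X,g)$ is a product of
projective spaces with multiples of the Fubini-Study metrics}. In particular the
conjecture of \cite{ALZ} holds for every polarized toric manifold.

\section{Discussion}

We have answered the question of \cite{FF1,FF2} for all compact systems of the class
of section~\ref{s:constr}. The two sides of (\ref{res}) show why the compact case is
rigid. The twisted systems of section~\ref{s:def} can be tuned to be exact, but on a
polytope the integrality and the positivity exclude every twist.

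The non-compact answer is not complete. For $N\ge3$ we have the examples
(\ref{family}) and the necessary form (\ref{horn}), but no classification. Some
hypothesis like algebraicity is needed for (\ref{horn}), since (\ref{family}) with
irrational $\nu_\alpha/\kappa$ can be exact and has irrational exponents. States
whose action is not proportional to $K$ are outside our class. We also say nothing
about the conjecture of \cite{ALZ} for non-toric manifolds, where the flag manifolds
appear.

\begin{center}{\Large\bf Appendix}\end{center}
\appendix

\section{The Proof of (\ref{rat})}\label{a:rat}

The statement is a formal, several-variable relative of a theorem of van der Put and
Singer: if a sequence and its reciprocal both obey linear recurrences with rational
coefficients, it is an interlacing of hypergeometric sequences. Its differential
prototype is due to Harris and Sibuya. See \cite{PS} for both. We give a direct
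proof.

We work in the field ${\cal M}((\hbar))$, where $\cal M$ is the field of fractions of
the complex-valued analytic functions on the ball. The shifts
$\sigma^n=\exp(\hbar\,n\cdot\partial_p)$ are automorphisms of it and preserve $k$. Let
$E$ be the field generated over $k$ by the $r_n$. It is finitely generated, and by
(\ref{rn}) it is stable under the shifts. The algebraic closure $E_0$ of $k$ in $E$ is
then finite over $k$, and is also stable.

Take a normal projective variety over $k$ with function field $E$. The functions in a
finite-dimensional space have poles bounded by one divisor. Applying this to the
$r_n$ and to the $1/r_n$, we see that only finitely many divisors ${\rm div}(r_n)$
occur. For a unit vector $e_\alpha$ there are thus $l$ and $d\ge1$ such that
\begin{equation}
r_{(l+d)e_\alpha}/r_{le_\alpha}=\sigma^{le_\alpha}r_{de_\alpha}
\end{equation}
has neither zeros nor poles. Such a function is algebraic over $k$. Hence
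$r_{de_\alpha}\in E_0$.

Now normalize the affine $p$-space over $\C(\hbar)$ in $E_0$. The branch locus is a
proper closed subset, invariant under the translations $p\to p+\hbar n$. Every orbit
of these translations is Zariski dense, so the branch locus is empty. Affine space
over an algebraically closed field of characteristic zero has no non-trivial
connected finite \'etale cover. Therefore $E_0=k_1(p)$ with $k_1$ finite over
$\C(\hbar)$. The derivations $\partial/\partial p_\beta$ annihilate $\C(\hbar)$ and
hence $k_1$, so $k_1\subset\C((\hbar))$.

Thus $r_{de_\alpha}$ is a ratio of two polynomials in $p$ with coefficients in
$\C((\hbar))$. Its leading term in $\hbar$, namely $x_\alpha(p)^d$, is then rational in
$p$. A common multiple of the $d$'s gives (\ref{rat}).

\section{The Proof of (\ref{edge})}\label{a:edge}

The matrix $u''$ is $\tilde u''$ plus the diagonal entries $1/p_i$. The inverse of its
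transverse block is $p_i\delta_{ij}-p_ip_j\tilde u_{ij}+O_3$, where $O_l$ denotes terms
of order at least $l$ in the $p_i$. Block inversion gives
\begin{align}
(u'')^{-1}_{ss}&=V+O_1 ,\qquad(u'')^{-1}_{si}=-Vb_ip_i+O_2 ,\nonumber\\
(u'')^{-1}_{ij}&=p_i\delta_{ij}-p_ip_j(\tilde u_{ij}-Vb_ib_j)+O_3 .\label{inv}
\end{align}
We insert these into (\ref{abreu}), use
$\partial_i\partial_j(p_ip_j)=1+\delta_{ij}$, and set $p_i=0$. The result is
(\ref{edge}).

\end{document}
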